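\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\con}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\smin}{\smallsetminus}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fii}{\varphi}
\newcommand{\nec}{\square}
\newcommand{\pos}{\lozenge}
\newcommand{\dnec}{\blacksquare}
\newcommand{\dpos}{\blacklozenge}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\St}{\mathsf{S4.2_t}}
\newcommand{\StM}{\mathsf{S4.2_t}+\mathrm{McK}}

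\title{The bimodal logic of the generic multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nec\fii$ mean that $\fii$ holds in every forcing extension, and let $\dnec\fii$ mean that $\fii$ holds in every ground. Hamkins and L\"owe posed the problem of determining the joint logic of these two modalities. We prove that if ZFC is consistent, its provable bimodal principles are exactly those of the tense logic $\St$, which is generated by $\mathsf{S4.2}$ for each modality and the two axioms saying that the modalities are converse. We also determine the logic of every generic multiverse with a bedrock, and hence of every one containing a model with an extendible cardinal. It is obtained from $\St$ by adding a single axiom.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The \emph{generic multiverse} of a model of set theory is its closure under forcing extensions and grounds. Hamkins and L\"owe proved in \cite{MLF} that the modal logic of passing to extensions is $\mathsf{S4.2}$, and their method has since been applied to many restricted classes of forcing \cite{StC,Yaar}. In \cite{MUD} they posed the problem of finding the logic of the whole multiverse, where a formula may speak of extensions and of grounds in any alternation. They asked both for the $\ZFC$-provable principles and for the principles of particular multiverses.

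The answer was known for each direction separately. The provable logic of grounds is $\mathsf{S4.2}$, by \cite{MUD} and Usuba's theorem that the grounds are directed \cite{DDG}. Piribauer \cite{Piribauer} showed that the upward logic of every multiverse is $\mathsf{S4.2}$, and that the downward logic of every multiverse with a bedrock (a least model) is $\mathsf{S4.2Top}$, that is, $\mathsf{S4.2}$ with the McKinsey axiom. Which pairs of upward and downward logics can occur in one model is studied in \cite{MUD}. These results leave open which mixed formulas are valid.

Here we solve the problem for $\ZFC$ and for all multiverses with a bedrock. The provable principles are exactly the logic $\St$ defined below, and there is a single model in which no other principle is valid (theorem \ref{thm:main}). The logic of any multiverse with a bedrock is $\St$ with the McKinsey axiom for grounds (theorem \ref{thm:bedrock}). We also describe the effect of large cardinals. Measurable, Woodin or huge cardinals add no principle. An extendible cardinal adds the McKinsey axiom, and no stronger consistent hypothesis adds any further principle valid throughout the multiverse.

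In the rest of this section we set up the logic, introduce a new kind of control statement called a \emph{register}, and prove that registers yield labelings which work in both directions (theorem \ref{thm:labeling}). Section \ref{sec:cohen} contains the facts we need on products of Cohen forcing. In section \ref{sec:control} we construct a register and prove the main theorem. Section \ref{sec:general} treats bedrocks and large cardinals, gives a uniform version of the main theorem, and lists some questions.

Our references are \cite{Jech} for forcing and \cite{ModalLogic} for modal logic. The propositional language has two operators $\nec,\dnec$, with duals $\pos=\neg\nec\neg$ and $\dpos=\neg\dnec\neg$. Consider the following axioms:
\[
\begin{array}{lcc}
\mathrm{K} & \nec(p\to q)\to(\nec p\to\nec q) & \dnec(p\to q)\to(\dnec p\to\dnec q)\\
\mathrm{T} & \nec p\to p & \dnec p\to p\\
4 & \nec p\to\nec\nec p & \dnec p\to\dnec\dnec p\\
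.2 & \pos\nec p\to\nec\pos p & \dpos\dnec p\to\dnec\dpos p\\
\mathrm{Conv} & p\to\nec\dpos p & p\to\dnec\pos p\\
\mathrm{McK} & & \dnec\dpos p\to\dpos\dnec p
\end{array}
\]
The logic $\St$ is generated by the tautologies and the first five rows, using substitution, modus ponens and necessitation for both operators. Including the last row gives $\StM$.

A \emph{frame} will be a nonempty preorder $\langle F,\leq\rangle$. Given a valuation, $\nec\fii$ holds at $w$ if $\fii$ holds at all $u\geq w$, and $\dnec\fii$ holds at $w$ if $\fii$ holds at all $u\leq w$. The \emph{clusters} are the classes of the equivalence relation $u\leq w\leq u$. A frame is \emph{bounded} if it has a least cluster and a greatest cluster. The next lemma is a standard filtration argument.

\begin{lem}\label{lem:fmp}
A formula is in $\St$ iff it is valid on all finite bounded frames. It is in $\StM$ iff it is valid on all finite bounded frames whose least cluster is a singleton. In particular, both logics are decidable.
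\end{lem}
\begin{proof}
The axioms are valid on the respective frames. Conversely, suppose $\fii$ is not in the logic under consideration. In its canonical model take a point omitting $\fii$, and let $X$ be the connected component of that point. The axioms $\mathrm{T}$, $4$, $.2$ and $\mathrm{Conv}$ are canonical. So the relation for $\nec$ is a preorder $\leq$, the relation for $\dnec$ is its converse, and two points have a common upper bound iff they have a common lower bound. It follows that having a common upper bound is an equivalence relation containing $\leq$. Thus $X$ is directed in both directions.

Let $\Sigma$ be the set of subformulas of $\fii$. For $x\in X$ let $t(x)=x\cap\Sigma$, and let $F=\{t(x)\mid x\in X\}$. Put $s\preceq t$ if every formula of the form $\nec\psi$ in $s$ is in $t$, and every formula of the form $\dnec\psi$ in $t$ is in $s$. This is a finite preorder, and $x\leq y$ implies $t(x)\preceq t(y)$. Hence it is directed in both directions, and so bounded. Let a variable be true at $t$ iff it belongs to $t$. By induction, $\psi\in\Sigma$ is true at $t$ iff $\psi\in t$. Indeed, if $\nec\psi\in s\preceq t$ then $\psi\in t$ by $\mathrm{T}$, and if $\nec\psi\in\Sigma\smin t(x)$ then some $y\geq x$ omits $\psi$. The case of $\dnec$ is symmetric. So $\fii$ fails in $F$.

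Now suppose the logic contains $\mathrm{McK}$, which can be written as $\dpos\dnec p\lor\dpos\dnec\neg p$. Descending once for each member of $\Sigma$, we find $x_0\in X$ such that $t(y)=t(x_0)$ for all $y\leq x_0$. Let $t_0=t(x_0)$. By directedness $t_0\preceq t$ for all $t\in F$. Also, for $\dnec\psi\in\Sigma$ we have $\dnec\psi\in t_0$ iff $\psi\in t_0$. Add a copy of $t_0$ strictly below all of $F$. By these two observations the induction above goes through in the enlarged frame, whose least cluster is a singleton.
\end{proof}

\subsection{The modal logic of forcing and grounds}

Forcing means set forcing unless we say otherwise. A \emph{ground} of $M$ is an inner model $W\vDash\ZFC$ of which $M$ is a forcing extension, possibly a trivial one. The \emph{mantle} is the intersection of all grounds. If the mantle is itself a ground, it is called the \emph{bedrock}. We use the following known results.

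\begin{thm}\label{thm:geology}\
\begin{enumerate}
\item \textup{(Laver, Woodin; see \cite{Laver,FHR})} The grounds are uniformly definable from parameters.
\item \textup{(See \cite[lemma 15.43]{Jech}, \cite{FHR})} If $W$ is a ground of $M$ and $U\supseteq W$ is an inner model of $M$ satisfying $\ZFC$, then $W$ is a ground of $U$ and $U$ is a ground of $M$.
\item \textup{(Usuba \cite{DDG})} Any two grounds have a common ground. The mantle is a model of $\ZFC$, is definable without parameters, and is unchanged by forcing.
\item \textup{(Usuba \cite{Ext})} If there is an extendible cardinal, then there is a bedrock.
\end{enumerate}
\end{thm}

By the forcing theorem and (1), if $\psi$ is a sentence of set theory then so are $\nec\psi$ (``every poset forces $\psi$'') and $\dnec\psi$ (``$\psi$ holds in every ground''). Replacing the variables of a bimodal formula by sentences therefore gives a sentence, called a \emph{substitution instance} of the formula.

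All our models of set theory are countable, so generic filters exist. They need not be well-founded. Words such as ``ordinal'' and ``finite'' are understood in the sense of the models under discussion, and a model is identified with its canonical copy in its extensions. By theorem \ref{thm:geology}(3), the multiverse of $N$ consists of the forcing extensions of grounds of $N$, and all its members have the same mantle. In particular, $\dnec\nec\psi$ says that $\psi$ holds throughout the multiverse.

\begin{defn}
A bimodal formula is a \emph{valid principle} of a model $M$ if all its substitution instances hold in $M$. It is a \emph{provable principle} of a theory $T$ if $T$ proves all its substitution instances. The \emph{logic of a multiverse} is the set of formulas that are valid principles of all its members.
\end{defn}

\subsubsection{Lower bounds}

\begin{prop}\label{prop:sound}
Every formula in $\St$ is a provable principle of $\ZFC$. Every formula in $\StM$ is a provable principle of $\ZFC+{}$``there is a bedrock''.
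\end{prop}
\begin{proof}
Both theories are preserved by passing to extensions and to grounds, so their provable principles are closed under the rules. The $\mathsf{S4.2}$ axioms for $\nec$ are verified in \cite{MLF}. For $\dnec$, axioms $\mathrm{K}$ and $\mathrm{T}$ are immediate, $4$ holds since a ground of a ground is a ground, and $.2$ follows from theorem \ref{thm:geology}(3). The axioms $\mathrm{Conv}$ hold since a model is a ground of each of its extensions and an extension of each of its grounds. Finally, a bedrock has no ground other than itself. So if $\dnec\dpos\psi$ holds, then the bedrock satisfies $\psi$, and hence $\dnec\psi$.
\end{proof}

\subsubsection{Upper bounds}

We use a two-sided form of the labelings of \cite{MLF,StC}.

\begin{defn}
A \emph{labeling} of a finite frame $F$ in a multiverse $\V$ is a family of sentences $\langle\Phi_w\mid w\in F\rangle$ such that every $M\in\V$ satisfies $\Phi_w$ for exactly one $w$, denoted $\ell(M)$, and for all $u\in F$,
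\[
M\vDash\pos\Phi_u\iff\ell(M)\leq u,\qquad\qquad M\vDash\dpos\Phi_u\iff u\leq\ell(M).
\]
\end{defn}

\begin{lem}\label{lem:labeling}
Given a labeling of $F$ in $\V$ and a valuation on $F$, let $\psi_p$ be the disjunction of those $\Phi_w$ for which $p$ is true at $w$. Then for every formula $\fii$ and $M\in\V$, the substitution instance of $\fii$ given by $p\mapsto\psi_p$ holds in $M$ iff $\fii$ is true at $\ell(M)$.
\end{lem}
\begin{proof}
Use induction on $\fii$, for all $M$ simultaneously. The labels of the extensions of $M$ are exactly the $u\geq\ell(M)$, and the labels of its grounds are exactly the $u\leq\ell(M)$. This gives the two modal steps.
\end{proof}

For one modality, the usual proof unravels a frame into a finite pre-Boolean algebra, which is then labeled by independent buttons and switches. Unravelling changes what lies below a point, so it does not preserve bimodal formulas. We will use an infinite lattice of subsets of $\omega$ instead. A model may then contain an infinite increasing sequence from that lattice, and we must label such models too.

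\begin{defn}
Let $E=\{n<\omega\mid n\not\equiv0\bmod 3\}$, $S_j=\{3i+2\mid j\leq i<\omega\}$ and $S=S_0$. A set $x\con\omega$ is a \emph{pattern} if $x\sd E$ is finite. A set $z\con\omega$ is \emph{large} if $E\smin z$ is finite.
\end{defn}

Patterns are closed under finite unions, and the intersection of a pattern with a large set is a pattern. We will move up in a frame by inserting numbers $3j$, and down by deleting numbers $3j+1$. The set $S$ is reserved for moving inside clusters.

\begin{lem}\label{lem:f}
Let $B$ be a finite partial order with least element $0$ and greatest element $1$, and let $b_0\in B$. There is a function $f$ from the large sets to $B$ such that $f(E)=b_0$ and, for all large $z,z'$:
\begin{enumerate}
\item if $z\con z'$ then $f(z)\leq f(z')$;
\item if $z\sd z'\con S$ then $f(z)=f(z')$;
\item if $v\geq f(z)$, there is a pattern $y$ with $f(z\cup y)=v$;
\item if $v\leq f(z)$, there is a pattern $y\con z$ with $f(y)=v$.
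\end{enumerate}
The relation $f(z)=v$ is arithmetical, uniformly in $B$ and $b_0$.
\end{lem}
\begin{proof}
For $s<\omega$ let $\D_s$ be the finite set of patterns $x$ with $x\sd E\con\{0,\dots,s-1\}\smin S$. Then $\D=\bigcup_s\D_s$ is the set of patterns containing $S$. Fix an effective list $\langle(x_j,v_j)\mid j<\omega\rangle$ in which every member of $\D\times B$ occurs infinitely often. We define $f$ on $\D_s$ by recursion, starting with $\D_0=\{E\}$ and $f(E)=b_0$.

If $s=3j$, the new members of $\D_{s+1}$ are the sets $x\cup\{s\}$ for $x\in\D_s$. Put
\begin{equation}\label{eq:up}
f(x\cup\{s\})=\begin{cases}
v_j & \text{if }x_j\in\D_s,\ f(x_j)<v_j\text{ and }x\con x_j,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
If $s=3j+1$, the new members are the sets $x\smin\{s\}$ for $x\in\D_s$. Put
\begin{equation}\label{eq:down}
f(x\smin\{s\})=\begin{cases}
v_j & \text{if }x_j\in\D_s,\ v_j<f(x_j)\text{ and }x\supseteq x_j,\\
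0 & \text{otherwise.}
\end{cases}
\end{equation}
If $s=3j+2$, then $\D_{s+1}=\D_s$.

Suppose $f$ is monotone on $\D_s$. The right side of \eqref{eq:up} is monotone in $x$ and is at least $f(x)$, and in this case no new set is contained in an old one. Dually, the right side of \eqref{eq:down} is monotone in $x$ and is at most $f(x)$, and no old set is contained in a new one. So $f$ is monotone on $\D_{s+1}$, and hence on $\D$. Moreover, let $x\in\D$ and $v\in B$, and choose $j$ with $(x_j,v_j)=(x,v)$ and $x\in\D_{3j}$. If $v>f(x)$ then $f(x\cup\{3j\})=v$, and if $v<f(x)$ then $f(x\smin\{3j+1\})=v$.

Extend $f$ by setting $f(x)=f(x\cup S)$ for every pattern $x$, and $f(z)=1$ for every large $z$ which is not a pattern. Then (1), (2) and the definability claim hold, and we have shown (3) and (4) when $z$ is a pattern.

Suppose $z$ is large and is not a pattern, so $z\smin E$ is infinite. Now (3) is trivial, and for (4) it suffices to find a pattern contained in $z$ with value $1$. Let $y_0=(z\cap E)\cup S$, and fix $s$ with $y_0\in\D_s$. Let $r=|B|$, choose $s_1<\dots<s_r$ in $z\smin E$ with $s_1\geq s$, and put $y_i=y_0\cup\{s_1,\dots,s_i\}$. Then $y_{i-1}\in\D_{s_i}$, so $f(y_i)$ is given by \eqref{eq:up}. Writing $s_i=3j$, we get that either $f(y_i)=1$ or
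\[
f(y_{i-1})\leq f(x_j)<v_j=f(y_i).
\]
As $B$ has no chain of $r+1$ elements, $f(y_i)=1$ for some $i$. By (2), the pattern $y_i\cap z$ also has value $1$.
\end{proof}

We now define the control statements. The first is the downward form of the $n$-switches of \cite{Yaar}.

\begin{defn}[Control statements]
Let $\V$ be a multiverse.
\begin{enumerate}
\item For $n\geq1$, a \emph{downward $n$-switch} is a list of sentences $\sigma_0,\dots,\sigma_{n-1}$ such that every $M\in\V$ satisfies exactly one of them, and has for each $i<n$ a ground satisfying $\sigma_i$. A downward $1$-switch always exists.
\item A \emph{register} is a formula without parameters which defines in every $M\in\V$ a sequence $\langle z^M_\alpha\mid\alpha\in\Ord\rangle$ of subsets of $\omega$, with the following properties. We call $\alpha$ \emph{occupied} in $M$ if $z^M_\alpha\ne\emp$.
\begin{itemize}
\item[(R1)] The occupied ordinals of $M$ are bounded, and $z^M_\alpha$ is large for each of them.
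\item[(R2)] If $M$ is a ground of $M'$, then $z^M_\alpha\con z^{M'}_\alpha$ for all $\alpha$.
\item[(R3)] Given $M$ and a pattern $y$, for every sufficiently large $\alpha$ there is a forcing extension $M'$ of $M$ with $z^{M'}_\alpha=y$ and $z^{M'}_\beta=z^M_\beta$ for all $\beta\neq\alpha$.
\item[(R4)] Given $M$, a finite set $a$ of ordinals, and patterns $y_\alpha\con z^M_\alpha$ for $\alpha\in a$, there is a ground $M'$ of $M$ with $z^{M'}_\alpha=y_\alpha$ for $\alpha\in a$ and $z^{M'}_\alpha=\emp$ for $\alpha\notin a$.
\end{itemize}
A model $M$ is \emph{neutral} if it has exactly one occupied ordinal $\alpha$, and $z^M_\alpha=E$.
\end{enumerate}
\end{defn}

A multiverse with a register has a neutral member: apply (R4) with $a=\emp$, and then (R3) with $y=E$.

The next theorem requires no independence between the register and the switch, because the switch is consulted only inside the least cluster. This device is borrowed from \cite{Yaar}, where it is used for the greatest cluster.

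\begin{thm}\label{thm:labeling}
Let $F$ be a finite bounded frame whose least cluster has $n$ elements, and let $w_0\in F$. If $\V$ has a register and a downward $n$-switch, then $F$ has a labeling in $\V$ which gives every neutral model the label $w_0$.
\end{thm}
\begin{proof}
Let $B$ be the partial order of clusters of $F$, let $b_0$ be the cluster of $w_0$, and take $f$ from lemma \ref{lem:f}. Since its definition is arithmetical, it is absolute between a member of $\V$ and its extensions. Enumerate each cluster $b$ as $w^b_0,\dots,w^b_{|b|-1}$, with $w^{b_0}_0=w_0$, and read the lower indices modulo $|b|$.

For $M\in\V$ let $z^M=\bigcup_\alpha z^M_\alpha$, which is empty or large. If $M$ has a largest occupied ordinal $\alpha$, let $d(M)$ be the least $j$ with $3j+2\in z^M_\alpha$. Otherwise let $d(M)=0$. Define
\[
\ell(M)=\begin{cases}
w^{f(z^M)}_{d(M)} & \text{if }z^M\neq\emp,\\[2pt]
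w^0_i & \text{if }z^M=\emp\text{ and }M\vDash\sigma_i.
\end{cases}
\]
For each $w$, the condition $\ell(M)=w$ is expressed in $M$ by a sentence $\Phi_w$. Neutral models get the label $w_0$. By (R2) and the monotonicity of $f$, if $M$ is a ground of $M'$ then $\ell(M)\leq\ell(M')$. It remains to produce the required extensions and grounds.

\emph{Extensions.} Let $w^v_j\geq\ell(M)$. There is a pattern $y$ with $f(z^M\cup y)=v$. If $z^M\ne\emp$, this is lemma \ref{lem:f}(3). If $z^M=\emp$, use lemma \ref{lem:f}(4) to get a pattern of value $0$, and then lemma \ref{lem:f}(3) to enlarge it to a pattern of value $v$. By lemma \ref{lem:f}(2) we may replace $y$ by $(y\smin S)\cup S_j$. Apply (R3) to $y$, with $\alpha$ above all occupied ordinals of $M$. The resulting extension $M'$ has $z^{M'}=z^M\cup y$ and $d(M')=j$, so $\ell(M')=w^v_j$.

\emph{Grounds.} Let $w^v_j\leq\ell(M)$, where $j<|v|$. If $z^M=\emp$, then $v=0$, and $z^{M'}=\emp$ for every ground $M'$ of $M$. Any ground satisfying $\sigma_j$ is then as required.

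Suppose $z^M\neq\emp$. By lemma \ref{lem:f}(4) there is a pattern $y\con z^M$ with $f(y)=v$. For each occupied $\alpha$, the set $z^M_\alpha$ contains all but finitely many elements of $y$. So there is a finite nonempty set $a$ of occupied ordinals with $y\con\bigcup_{\alpha\in a}z^M_\alpha$. The sets $y_\alpha=y\cap z^M_\alpha$, for $\alpha\in a$, are patterns with union $y$. Let $\beta=\max a$, choose $k\equiv j\bmod|v|$ so large that $S_k\con y_\beta$, and shrink $y_\beta$ to $(y_\beta\smin S)\cup S_k$. Now (R4) gives a ground $M'$ with $z^{M'}\sd y\con S$ and $d(M')=k$. Hence $\ell(M')=w^v_j$.
\end{proof}

\section{Products of Cohen forcing}\label{sec:cohen}

Our register will record which generic filters over the mantle exist. To extract a ground from an arbitrary model, we need to know that such filters are mutually generic however they were added, and that together they generate no unwanted ones. Both facts follow once the cardinals involved are far enough apart.

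A poset is \emph{${\leq}\mu$-closed} if every descending sequence of length at most $\mu$ has a lower bound.

\begin{lem}\label{lem:standard}
In $W\vDash\ZFC$, let $\mu$ be an infinite cardinal and $\q$ a poset of size at most $\mu$. Let $G\con\q$ be $W$-generic.
\begin{enumerate}
\item If $H$ is $W$-generic for a ${\leq}\mu$-closed poset of $W$, then $G\times H$ is $W$-generic, and every function from $\mu$ to $W$ in $W[G\times H]$ lies in $W[G]$.
\item If $\kappa>\mu$ is regular in $W$, and $c\colon\kappa\to2$ is in $W[G]$ and has all its proper initial segments in $W$, then $c\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There are no new subsets of $\q$ in $W[H]$. So $G$ is $W[H]$-generic, and the product lemma applies. The second assertion is Easton's lemma \cite[lemma 15.19]{Jech}.

(2) Fix a name for $c$. Each proper initial segment is decided by a condition in $G$. Since $\kappa$ is regular in $W[G]$, a single condition in $G$ decides unboundedly many of them, and so decides $c$.
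\end{proof}

For the rest of the section fix a model $K\vDash\ZFC$. The following objects are always computed in $K$.

\begin{defn}\label{def:products}
By recursion on the ordinal $\xi$, let
\[
\mu_\xi=\aleph_0+\Big|\prod_{\eta<\xi}\CC_\eta\Big|,\qquad\kappa_\xi=\mu_\xi^{++},\qquad\CC_\xi={}^{<\kappa_\xi}2,
\]
where $\CC_\xi$ is ordered by end-extension. For a set of ordinals $A\in K$, let $\p_A=\prod_{\xi\in A}\CC_\xi$. These products have full support.
\end{defn}

We have $\mu_\xi<\kappa_\xi\leq\mu_{\xi+1}$, and in $K$,
\begin{equation}\label{eq:sizes}
A\con\xi\ \Rightarrow\ |\p_A|\leq\mu_\xi,\qquad\quad A\cap\xi=\emp\ \Rightarrow\ \p_A\text{ is }{\leq}\mu_\xi^+\text{-closed}.
\end{equation}
A $K$-generic filter for $\p_A$ projects to a $K$-generic filter for $\p_{A'}$ whenever $A'\con A$ is in $K$. The next lemma is a partial converse. For single Cohen subsets over $L$ it is noted in \cite{MUD}.

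\begin{lem}\label{lem:join}
Let $A_1,\dots,A_r\in K$ be nonempty sets of ordinals, with each element of $A_i$ below each element of $A_{i+1}$. If a model $M\supseteq K$ of $\ZFC$ contains a $K$-generic filter for each $\p_{A_i}$, then it contains one for $\p_{A_1\cup\dots\cup A_r}$.
\end{lem}
\begin{proof}
By induction it suffices to treat $r=2$. By \eqref{eq:sizes}, lemma \ref{lem:standard}(1) applies in $K$ with $\mu=\mu_{\min A_2}$. So the product of the two filters is $K$-generic.
\end{proof}

We say that a model $W\supseteq K$ of $\ZFC$ \emph{agrees with $K$ up to $\zeta$} if every function from $\mu_\zeta$ to $K$ in $W$ belongs to $K$. In that case the two models have the same cardinals and cofinalities up to $\mu_\zeta$. For $A\con\zeta$ they have the same subsets of $\p_A$, so a filter on $\p_A$ is $K$-generic iff it is $W$-generic. Also, if $\xi\leq\zeta$ and $A\cap\xi=\emp$, then $\p_A$ is ${\leq}\mu_\xi$-closed in $W$.

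\begin{lem}\label{lem:omit}
Suppose $W$ agrees with $K$ up to $\zeta$, the set $A\con\zeta$ is in $K$, and $\xi\in\zeta\smin A$. Let $\q$ be a poset of size at most $\mu_\xi$ in $W$, and let $G\times H\con\q\times\p_A$ be $W$-generic. Then $W[G\times H]$ contains no $K$-generic filter for $\CC_\xi$.
\end{lem}
\begin{proof}
Otherwise let $c\colon\kappa_\xi\to2$ be the union of such a filter. Its proper initial segments are in $K$, but $c\notin K$. As $\kappa_\xi\leq\mu_\zeta$, also $c\notin W$. Factor the forcing as
\[
(\q\times\p_{A\cap\xi})\times\p_{A\smin(\xi+1)}.
\]
In $W$ the first factor has size at most $\mu_\xi$, and the second is ${\leq}\mu_{\xi+1}$-closed. By lemma \ref{lem:standard}(1) with $\mu=\mu_{\xi+1}$, the function $c$ lies in the extension by the first factor. By lemma \ref{lem:standard}(2) with $\mu=\mu_\xi$, it lies in $W$, a contradiction.
\end{proof}

\section{Control statements for the generic multiverse}\label{sec:control}

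We first construct a register in any multiverse whose members are, locally, small extensions of the mantle. We then build such a multiverse which also has downward $n$-switches for all $n$.

\subsection{The register}

Let $\V$ be a multiverse with mantle $K$, and apply definition \ref{def:products} in $K$. We write $\omega\alpha$ for the ordinal product $\omega\cdot\alpha$. For an ordinal $\alpha$ and a pattern $x$, let
\[
A(\alpha,x)=\{\omega\alpha+1+n\mid n\in x\}.
\]
This set is in $K$, and is contained in the interval $[\omega\alpha+1,\omega(\alpha+1))$. The coordinates $\omega\alpha$ are kept for the switches.

\begin{defn}
An ordinal $\alpha$ is \emph{free} in $M\in\V$ if $M$ has a ground $W$ such that $W$ agrees with $K$ up to $\omega(\alpha+1)$, and $M$ is an extension of $W$ by a poset of size at most $\mu_{\omega\alpha+1}$ in $W$. The multiverse $\V$ is \emph{sparse} if in each of its members all sufficiently large ordinals are free.
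\end{defn}

Every multiverse with a bedrock is sparse, since there we can take $W=K$.

\begin{prop}\label{prop:register}
Every sparse multiverse has a register.
\end{prop}
\begin{proof}
Say that $M$ \emph{carries} the pattern $x$ at $\alpha$ if $M$ contains a $K$-generic filter for $\p_{A(\alpha,x)}$. Let $z^M_\alpha$ be the union of all patterns that $M$ carries at $\alpha$. As $K$ is the mantle of $M$, this is a definition without parameters. We make three observations.
\begin{itemize}
\item[(a)] If $n\in z^M_\alpha$, then $M$ contains a $K$-generic filter for $\CC_{\omega\alpha+1+n}$.
\item[(b)] If $\alpha$ is free in $M$, then $z^M_\alpha=\emp$.
\item[(c)] $M$ carries at $\alpha$ every pattern $y\con z^M_\alpha$.
\end{itemize}
We get (a) by projection, and (b) from (a) and lemma \ref{lem:omit} with $A=\emp$. For (c), note that $z^M_\alpha\ne\emp$, so $M$ carries some pattern $x$ at $\alpha$. Choose $k<\omega$ with $y\smin k\con x$. By projection $M$ carries $y\smin k$ at $\alpha$. By (a) it has a generic filter for each of the finitely many remaining coordinates of $A(\alpha,y)$, all of which lie below $A(\alpha,y\smin k)$. Lemma \ref{lem:join} now gives (c).

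Property (R1) follows from (b) and sparseness, and (R2) is clear.

For (R3), let $\alpha$ be such that all $\beta\geq\alpha$ are free in $M$, and let $M=W[G]$ witness that $\alpha$ is free. Take an $M$-generic filter $H\con\p_{A(\alpha,y)}$, and let $M'=M[H]=W[G\times H]$. We compute $z^{M'}_\beta$ in three cases.
\begin{itemize}
\item Let $\beta<\alpha$. The poset $\p_{A(\alpha,y)}$ is ${\leq}\mu_{\omega\alpha+1}$-closed in $W$. So by lemma \ref{lem:standard}(1),
\begin{equation}\label{eq:nonew}
M\text{ and }M'\text{ have the same subsets of }\mu_{\omega\alpha+1}.
\end{equation}
Every $\p_{A(\beta,x)}$ has size at most $\mu_{\omega\alpha+1}$ in $K$, so it has the same filters in both models. Hence $z^{M'}_\beta=z^M_\beta$.
\item Let $\beta=\alpha$. The filter $H$ shows that $y\con z^{M'}_\alpha$. The reverse inclusion follows from (a) and lemma \ref{lem:omit}, with $\zeta=\omega(\alpha+1)$ and $A=A(\alpha,y)$.
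\item Let $\beta>\alpha$, and let $M=W'[G']$ witness that $\beta$ is free. The poset $\p_{A(\alpha,y)}$ belongs to $K\con W'$ and has size at most $\mu_{\omega\beta+1}$. So $M'=W'[G'\times H]$ witnesses that $\beta$ is free in $M'$. By (b), $z^{M'}_\beta=\emp=z^M_\beta$.
\end{itemize}

For (R4), let $A=\bigcup_{\alpha\in a}A(\alpha,y_\alpha)$. By (c) and lemma \ref{lem:join}, $M$ contains a $K$-generic filter $H\con\p_A$ (the trivial one if $a=\emp$). Choose $\gamma$ free in $M$ and above all its occupied ordinals, and let $W$ witness that $\gamma$ is free. Since $A\con\omega\gamma$, the filter $H$ is $W$-generic. Let $M'=W[H]$. Then $W\con M'\con M$, so $M'$ is a ground of $M$ by theorem \ref{thm:geology}(2).

Clearly $y_\alpha\con z^{M'}_\alpha$ for $\alpha\in a$. By lemma \ref{lem:omit} with trivial $\q$, the model $M'$ contains no $K$-generic filter for $\CC_\xi$ when $\xi\in\omega(\gamma+1)\smin A$. So by (a), $z^{M'}_\alpha$ has the required value for all $\alpha\leq\gamma$. For $\alpha>\gamma$ we have $z^{M'}_\alpha\con z^M_\alpha=\emp$.
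\end{proof}

\subsection{The ground model}\label{subsec:model}

We use a thinned version of Reitz's model without a bedrock \cite{Reitz}. Let $K\vDash\ZFC$, and let $\langle\gamma_i\mid i\in\Ord\rangle$ be a strictly increasing sequence of ordinals, definable in $K$ without parameters. For the main theorem it is enough to take $K\vDash V=L$ and $\gamma_i=i$. The general case is needed in section \ref{subsec:lc}.

Let $G$ be $K$-generic for the class product of the posets $\CC_{\omega\gamma_i}$, $i\in\Ord$, where any set is allowed as a support. Put
\[
N=K[G],\qquad N_i=K\big[G\restriction[i,\Ord)\big].
\]
By \eqref{eq:sizes}, the part of the product below $i$ has size at most $\mu_{\omega\gamma_i}$, and the rest is ${\leq}\mu^+_{\omega\gamma_i}$-closed. So for arbitrarily large regular $\delta$, the product is a $\delta^+$-c.c.\ set forcing times a ${\leq}\delta$-closed forcing, and the same holds for each of its tails. By Easton's argument such products preserve $\ZFC$, and the closed factor adds no $\delta$-sequences of elements of $K$, either over $K$ or over the extension by the first factor (see \cite[chapter 15]{Jech} and \cite{Reitz}). Therefore each $N_i$ is a ground of $N$ and agrees with $K$ up to $\omega\gamma_i$.

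Let $\V_N$ be the multiverse of $N$. From now on we assume that
\begin{equation}\label{eq:star}
K\text{ is contained in every ground of }N.
\end{equation}
This is automatic if $K\vDash V=L$. The next lemma follows Reitz's analysis of his model.

\begin{lem}\label{lem:tails}
The mantle of $N$ is $K$. For each $M\in\V_N$, the model $N_i$ is a ground of $M$ for all sufficiently large $i$.
\end{lem}
\begin{proof}
For each $\lambda$, the models $N_i$ and $K$ have the same sets of rank below $\lambda$ once $i$ is large enough. So $\bigcap_iN_i=K$, and by \eqref{eq:star} this is the mantle.

Each $M\in\V_N$ is an extension of a ground $W$ of $N$. By theorem \ref{thm:geology}(2), it suffices to show that $N_i\con W$ for large $i$. Write $N=W[h]$ with $h$ generic for $\q\in W$, and let $i$ be so large that $\mu=\mu_{\omega\gamma_i}$ is at least $|\q|^W$. Since $N_i$ satisfies choice, it is enough to show that every set of ordinals $a\in N_i$ is in $W$.

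Let $a\con\lambda$, and let $\dot a\in W$ be a name for $a$. Working in $W$, choose for each $q\in\q$, whenever possible, some $\beta_q<\lambda$ such that $q$ does not decide whether $\beta_q\in\dot a$. Let $t\in W$ be the set of chosen ordinals. As $N$ extends $N_i$ by a poset of size at most $\mu$, the set $t$ is covered by a set of ordinals $t'\in N_i$ of size at most $\mu$ in $N_i$. By agreement, $a\cap t'\in K\con W$, and so $a\cap t\in W$. Some $q\in h$ therefore decides $\dot a\cap t$. For this $q$ no $\beta_q$ can have been chosen. So $q$ decides all of $\dot a\cap\lambda$, and $a\in W$.
\end{proof}

\begin{prop}\label{prop:sparse}
$\V_N$ is sparse.
\end{prop}
\begin{proof}
Let $M\in\V_N$. By lemma \ref{lem:tails}, $M$ is an extension of some $N_j$ by a poset $\q$. Consider any $\alpha\geq\gamma_j$ with $|\q|^{N_j}\leq\mu_{\omega\alpha+1}$, and let $i$ be least with $\gamma_i>\alpha$. Then $N_i$ agrees with $K$ up to $\omega(\alpha+1)$. The model $N_j$ extends $N_i$ by $\p_A$, where $A=\{\omega\gamma_k\mid j\leq k<i\}\con\omega\alpha+1$. Hence $M$ extends $N_i$ by an iteration $\p_A*\dot\q$. We may take the underlying set of $\dot\q$ to be a fixed ordinal at most $\mu_{\omega\alpha+1}$, so the iteration has a dense subset of size at most $\mu_{\omega\alpha+1}$. Thus $\alpha$ is free in $M$.
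\end{proof}

\subsection{The $n$-switches}

These are a variant of the downward switches of \cite{MUD}.

\begin{prop}\label{prop:switch}
$\V_N$ has a downward $n$-switch for every $n\geq1$.
\end{prop}
\begin{proof}
For $M\in\V_N$ let $\delta(M)$ be the least $i$ such that $M$ contains a $K$-generic filter for $\CC_{\omega\gamma_i}$. By lemma \ref{lem:tails}, this ordinal exists and is uniformly definable in $M$ without parameters. The model $N_i$ contains the $i$-th coordinate of $G$ and agrees with $K$ up to $\omega\gamma_i$, so $\delta(N_i)=i$. For $j<n$ let $\sigma_j$ say that $\delta$ has the form $\omega\beta+k$ with $k<\omega$ and $k\equiv j\bmod n$. Every $M\in\V_N$ satisfies exactly one $\sigma_j$, and by lemma \ref{lem:tails} it has a ground $N_i$ satisfying any prescribed one.
\end{proof}

\begin{thm}\label{thm:main}
Assume $\ZFC$ is consistent. Then there is a model of $\ZFC$ whose valid bimodal principles are exactly $\St$. Consequently, the $\ZFC$-provable principles of forcing and grounds are exactly $\St$.
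\end{thm}
\begin{proof}
Build $N$ over a countable model of $\ZFC+V=L$, with $\gamma_i=i$. By propositions \ref{prop:register}, \ref{prop:sparse} and \ref{prop:switch}, $\V_N$ has a register and downward $n$-switches for all $n$. Let $M\in\V_N$ be neutral.

If $\fii\notin\St$, then by lemma \ref{lem:fmp} it fails at a point $w_0$ of a finite bounded frame under some valuation. Theorem \ref{thm:labeling} gives a labeling of this frame with $\ell(M)=w_0$. By lemma \ref{lem:labeling}, a substitution instance of $\fii$ fails in $M$. If $\fii\in\St$, all its instances are provable by proposition \ref{prop:sound}.
\end{proof}

\section{Generalizations and open questions}\label{sec:general}

\subsection{Multiverses with a bedrock}

Proposition \ref{prop:register} makes no assumption on the cardinal arithmetic or the large cardinals of the mantle. So it applies to every multiverse with a bedrock.

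\begin{thm}\label{thm:bedrock}
Let $\V$ be any generic multiverse with a bedrock $K$.
\begin{enumerate}
\item The logic of $\V$ is exactly $\StM$.
\item There is a forcing extension of $K$ whose valid principles are exactly $\StM$.
\item The valid principles of $K$ are exactly the formulas $\fii$ such that $\dpos\dnec\fii\in\StM$.
\end{enumerate}
\end{thm}
\begin{proof}
By proposition \ref{prop:sound}, $\StM$ is valid in every member of $\V$. Since $\V$ is sparse, it has a register. Let $M\in\V$ be neutral; like every member of $\V$, it is an extension of $K$. A formula outside $\StM$ fails in a finite bounded frame whose least cluster is a singleton. Theorem \ref{thm:labeling} with $n=1$ and lemma \ref{lem:labeling} show that it is not valid in $M$. This proves (1) and (2).

Now $K$ is a ground of every member of $\V$ and has no proper ground. So for every sentence $\psi$, a member of $\V$ satisfies $\dpos\dnec\psi$ iff $K\vDash\psi$. Thus $\fii$ is valid in $K$ iff $\dpos\dnec\fii$ is in the logic of $\V$, and (3) follows from (1).
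\end{proof}

In particular, all models without proper grounds, among them $L$, have the same valid bimodal principles, and these form a decidable set.

\subsection{Large cardinals}\label{subsec:lc}

\begin{cor}
Let $T$ be any consistent extension of $\ZFC+{}$``there is an extendible cardinal''. Then $\dnec\nec\fii$ is a provable principle of $T$ iff $\fii\in\StM$.
\end{cor}
\begin{proof}
The formula $\dnec\nec\fii$ is valid in a model iff $\fii$ is in the logic of its multiverse. Apply theorems \ref{thm:geology}(4) and \ref{thm:bedrock}(1) to the countable models of $T$.
\end{proof}

In contrast, hypotheses witnessed in an initial segment of the universe add no principles. To see this we use coding to secure \eqref{eq:star}, an idea taken from \cite{Reitz,FHR}.

\begin{thm}\label{thm:local}
Let $M$ be a countable model of $\ZFC$ and $\theta$ an ordinal of $M$. There is a model of $\ZFC$ extending $M$, with the same ordinals and the same $V_\theta$, whose valid principles are exactly $\St$.
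\end{thm}
\begin{proof}
Say that $a\con i$ is \emph{coded at $\tau$} if for all $\beta<i$ we have $\beta\in a$ iff $2^{\aleph_{\tau+\beta+1}}=\aleph_{\tau+\beta+2}$. By \cite{Reitz}, $M$ has a class forcing extension $K\vDash\ZFC$ with the same $V_\theta$ which satisfies the Continuum Coding Axiom: every subset of every ordinal is coded at some $\tau$. By applying the axiom to translates of a set, we see that $\tau$ can be taken arbitrarily large.

Define $\gamma_i$ in $K$ by recursion. Let $\rho_i=\sup_{k<i}(\gamma_k+1)$ and $\nu_i=\mu_{\omega\rho_i}$. Let $\gamma_i$ be the least $\gamma\geq\rho_i$ such that every $a\con i$ is coded at some $\tau$ satisfying
\begin{equation}\label{eq:code}
\nu_i<\aleph_\tau\quad\text{and}\quad2^{\aleph_{\tau+i+1}}<\mu_{\omega\gamma}.
\end{equation}
Build $N$ from this sequence as in section \ref{subsec:model}. The forcing is the product of a poset of size at most $\nu_i$ and a ${\leq}\mu^+_{\omega\gamma_i}$-closed one. So $K$ and $N$ have the same cardinals in the interval $(\nu_i,\mu_{\omega\gamma_i}]$, and the same value of $2^\lambda$ for each cardinal $\lambda>\nu_i$ with $(2^\lambda)^K<\mu_{\omega\gamma_i}$.

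We verify \eqref{eq:star}. Let $N$ be an extension of $W$ by a poset $\q$, and let $a\in K$ be a set of ordinals. Choose $i$ with $a\con i$ and $\nu_i>|\q|^W$, and let $a$ be coded in $K$ at some $\tau$ satisfying \eqref{eq:code} for $\gamma=\gamma_i$. The models $W$ and $N$ have the same cardinals and continuum function above $\nu_i$. So $W$ can read $a$ from its own continuum function, starting above $\aleph_\tau^K$. Thus $a\in W$, and $K\con W$.

As in theorem \ref{thm:main}, every neutral member of $\V_N$ now has exactly $\St$ as its valid principles. To find one with the right $V_\theta$, choose $i$ so that $N_i$ and $K$ have the same $V_\theta$. By (R4), $N_i$ has a ground with no occupied ordinals. This ground contains $K$, so it too has the same $V_\theta$. Apply (R3) to it with $y=E$. By \eqref{eq:nonew}, this leaves $V_\theta$ unchanged if $\alpha$ is large enough.
\end{proof}

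\begin{cor}
Let $\chi$ be a sentence of the form $\exists\theta\,(V_\theta\vDash\psi)$ which is consistent with $\ZFC$. Then the provable principles of $\ZFC+\chi$ are exactly $\St$. \qed
\end{cor}

The existence of a measurable, a Woodin or a huge cardinal can be expressed in this form.

\subsection{A single substitution}

So far the substitution has depended on the formula to be refuted. As in the uniform version of Solovay's theorem on provability logic, this dependence can be removed.

\begin{thm}
Assume $\ZFC$ is consistent. There is a recursive sequence of sentences $\langle\psi_k\mid k<\omega\rangle$ such that for every bimodal formula $\fii(p_0,\dots,p_r)$,
\[
\ZFC\vdash\fii(\psi_0,\dots,\psi_r)\iff\fii\in\St.
\]
Hence every $\St$-consistent set of formulas holds, under the substitution $p_k\mapsto\psi_k$, in some model of $\ZFC$.
\end{thm}
\begin{proof}
We use Kripke's argument \cite{Kripke}. By the recursion theorem there is a program $e$ which searches for a $\ZFC$-proof of some statement ``$e$ does not output $m$'', and on finding one outputs that $m$. If it halted, $\ZFC$ would be inconsistent. So $\ZFC+{}$``$e$ outputs $m$'' is consistent for every $m$.

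List effectively all triples $(F_m,v_m,w_m)$, where $F_m$ is a finite bounded frame, $w_m\in F_m$, and $v_m$ is a valuation on $F_m$ which is empty on all but finitely many variables. The labeling used in theorem \ref{thm:main} is defined uniformly from the frame and its distinguished point. So there is one formula $\Phi(m,w)$ which defines, for each $m$, that labeling for $(F_m,w_m)$. Let $\psi_k$ be the sentence
\[
\exists m\,\exists w\,\big(e\text{ outputs }m\ \land\ w\in v_m(p_k)\ \land\ \Phi(m,w)\big).
\]

If $\fii\notin\St$, choose $m$ such that $\fii$ fails at $w_m$ in $(F_m,v_m)$. Take a countable model of $\ZFC+{}$``$e$ outputs $m$'', and build $N$ over its constructible universe, with $\gamma_i=i$. Every member of $\V_N$ has the same arithmetic as the original model. So throughout $\V_N$, the sentence $\psi_k$ is equivalent to $\bigvee_{w\in v_m(p_k)}\Phi(m,w)$. By lemma \ref{lem:labeling}, $\fii(\psi_0,\dots,\psi_r)$ fails in a neutral member of $\V_N$. The converse implication is proposition \ref{prop:sound}, and the last assertion follows by compactness.
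\end{proof}

\subsection{Open questions}

Without a bedrock, we have determined the logic only for sparse multiverses with downward $n$-switches for all $n$. In general, every ground may already contain generic filters over the mantle at unboundedly many cardinals, and then our construction of a register does not apply.

\begin{que}
Is the logic of every generic multiverse either $\St$ or $\StM$? Can $\mathrm{McK}$ be valid throughout a multiverse without a bedrock?
\end{que}

One can also restrict both modalities to a class of forcing notions. Our proof of (R4) gives no control over the quotient forcing, and (R3) uses posets of unbounded size. So the following case needs a different construction.

\begin{que}
What are the $\ZFC$-provable bimodal principles when both extensions and grounds are restricted to $\sigma$-centered forcing?
\end{que}

\end{document}
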